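\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Probing the $g_5^Z$ Coupling with Weighted Events at Multi-TeV $\gamma\gamma$ Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the high-energy helicity amplitudes of $\gamma\gamma\to W^+W^-Z$ in the presence of the anomalous coupling $g_5^Z$, and construct two event weights whose sensitivity can be bounded in closed form. At a 2 TeV collider the first weight improves the $3\sigma$ reach found by \'Eboli, Magro and Mercadante by a factor of two with the same beams and luminosity, and by a factor of three with polarized beams. With polarized beams and 3 ab$^{-1}$ it reaches $|g_5^Z|=3.5\times10^{-4}$ at 3 TeV and $1\times10^{-4}$ at 5 TeV. The first value is beyond the Cram\'er--Rao limit of the semileptonic $e^+e^-\to W^+W^-$ analyses that give the best existing projections. The second is beyond that limit for all decay channels and beam polarizations. The second weight has a mean linear in $g_5^Z$, and measures the sign of the coupling even with unpolarized photons. The results hold at tree level and at leading power in the energy.
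\end{abstract}

\maketitle

\section{Introduction}

The discovery of the Higgs boson has left open whether it forms a doublet with the Goldstone bosons of the electroweak symmetry breaking. The chiral Lagrangian does not assume that it does. Among its next-to-leading bosonic operators is \cite{apwu}
\begin{equation}
{\cal L}_{11}=\alpha_{11}\,g\,\epsilon^{\alpha\beta\mu\nu}\,
{\rm Tr}(\tau^3U^\dagger D_\mu U)\,{\rm Tr}(U^\dagger W_{\alpha\beta}D_\nu U)\;,
\label{op}
\end{equation}
which is odd under $C$ and $P$ and even under $CP$. Here $U=\exp(i\pi^a\tau^a/v)$, $v=246$ GeV and $W_{\alpha\beta}=W^a_{\alpha\beta}\tau^a/2$. The operator generates the triple gauge coupling $g_5^Z=g^2\alpha_{11}/c_W^2$ of Ref.~\cite{hpzh}, together with a $W^+W^-Z\gamma$ vertex. Dimensional analysis suggests $g_5^Z\sim10^{-2}$ without a custodial symmetry and $g_5^Z\sim10^{-4}$ with one \cite{val}. For a Higgs doublet the coupling first appears at dimension eight, so it also tests how the symmetry is realized \cite{brivio}.

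The direct LEP measurement is $g_5^Z=-0.07\pm0.09$, as compiled in Ref.~\cite{egg}. Loop effects on $Z$ observables give $-0.08<g_5^Z<0.04$ at 90\% C.L., and the LHC can reach a few per cent \cite{brivio}.

Linear colliders can go much further. Dawson and Valencia showed that the operator gives a rapidly growing amplitude for $\gamma W_L\to W_LZ_L$ \cite{dv}, and a reach of $5\times10^{-3}$ has been quoted for $e\gamma\to\nu WZ$ at 2 TeV \cite{cheung,val}. The strongest projections known to us come from $e^+e^-\to W^+W^-$. The $1\sigma$ error expected at 800 GeV with 1 ab$^{-1}$ is $1.4\times10^{-3}$ \cite{ilc}, and analyses with optimal observables have been carried to multi-TeV energies \cite{dnn,clic}.

The $\gamma\gamma$ mode was studied by \'Eboli, Magro and Mercadante \cite{emm}. From the total rate of $\gamma\gamma\to W^+W^-Z$ with 10 fb$^{-1}$ they obtained $3\sigma$ limits of $0.15$, $4.5\times10^{-2}$ and $1.2\times10^{-2}$ at $\sqrt s=0.5$, 1 and 2 TeV. They found no interference with the standard model (SM) for unpolarized photons, and concluded that polarization is needed to identify the operator. The later studies of this reaction that we know concern quartic couplings \cite{quartic}, in one case with polarized beams and final bosons. Photon colliders of up to 10 TeV are now under study \cite{wake}.

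In this work we treat the reaction analytically at high energy. We show that a simple event weight improves the 2 TeV result of Ref.~\cite{emm} as much as a sixteenfold increase in luminosity would. At higher energies it passes the statistical limit of $W$ pair production, which we also derive. Finally, we show that the interference survives for unpolarized photons in a correlation of the three decay planes. Two of the ideas we use are standard: weighting events by an approximate ratio of signal to background \cite{oo}, and recovering an interference between different helicities from decay azimuths \cite{azim}.

\section{Results}

We use the laser backscattering spectrum \cite{ginz} with $\xi=2(1+\sqrt2)$, so that the photon energy fraction $x$ extends to $x_m=\xi/(1+\xi)=0.828$. The first setting is unpolarized, as in Ref.~\cite{emm}. In the second, both electron beams have polarization $P=0.8$ and the lasers have the opposite helicity. With $r=x/[\xi(1-x)]$, the spectrum is $(F_0+PF_1)/D$, where
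\begin{equation}
F_0=1-x+\frac1{1-x}-4r(1-r)\;,\qquad F_1=\xi r(2r-1)(2-x)\;,
\end{equation}
and $D=1.8397-0.1498P$. In the polarized setting the spectrum times the mean photon helicity is $H/D$, with
\begin{equation}
H=P\xi r\left[1+(1-x)(2r-1)^2\right]+(2r-1)\left[1-x+\frac1{1-x}\right].
\end{equation}
We keep events in which both photons have $x>1/2$. Only the fifth moments will be needed:
\begin{equation}
\int_{1/2}^{x_m}x^5\,(F_0,\,F_1,\,H)\,dx=(0.1761,\;0.0647,\;0.1592P+0.0672)\;.
\end{equation}
They give $\overline{\hat s^5}=m^2s^5$ for the luminosity average of $\hat s^5$. A fraction $f$ of this average comes from photons of equal helicity ($J_z=0$), with
\begin{equation}
(m,f)=(0.0957,\;1/2)\ \ \text{unpolarized},\qquad
(m,f)=(0.1325,\;0.865)\ \ \text{polarized}.
\label{mf}
\end{equation}
As in Ref.~\cite{emm}, ${\cal L}$ denotes the $\gamma\gamma$ luminosity integrated over the whole spectrum.

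We label the $W^+$, $W^-$ and $Z$ by $1,2,3$ and the photons by $a,b$. All momenta and helicities are outgoing, masses are neglected, and $s_{ij}=\ab{ij}[ji]$. Define
\begin{equation}
(y_1,y_2,y_3)=\frac{(s_{23},s_{13},s_{12})}{\hat s}\;,\quad
a_i=-\frac{s_{ai}}{\hat s}\;,\quad b_i=-\frac{s_{bi}}{\hat s}\;,\quad
\tau_i=a_ib_i=\frac{p_{Ti}^2}{\hat s}\;.
\end{equation}
Each of the triples $(y_i)$, $(a_i)$, $(b_i)$ is nonnegative and sums to one, and $a_i+b_i+y_i=1$. We abbreviate
\begin{equation}
y=y_3\;,\quad \omega=1-y\;,\quad y_1=\omega t\;,\quad \eta=t(1-t)\;,\quad u=y_1y_2=\omega^2\eta\;.
\end{equation}
A cross section is the phase space average $\E$ of the squared amplitude, divided by $512\pi^3$. The measure is $2\omega\,dy\,dt\,d\Omega_n/4\pi$, where $n$ is the beam direction relative to the final state. We write $\E_n$ for the average over $n$ alone.

At high energy the anomalous amplitude is dominated by three longitudinal bosons, which the equivalence theorem \cite{et} replaces by Goldstone bosons. Keeping the photon as the only gauge field, we have $gW_{\alpha\beta}=eF_{\alpha\beta}\tau^3/2$. With $\pi=\pi^a\tau^a$, the currents $U^\dagger DU$ and $(DU)U^\dagger$ equal $iD\pi/v\pm[\pi,D\pi]/2v^2+\dots$, so Eq.~(\ref{op}) becomes
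\begin{equation}
{\cal L}_{11}=\frac{\kappa g_5^Z}{e}\,\tilde F^{\mu\nu}\,\partial_\mu\pi^3\,
(\pi^1D_\nu\pi^2-\pi^2D_\nu\pi^1)+\dots\;,\qquad
\kappa=\frac{e^2gc_W^2}{M_W^3}\;.
\label{gold}
\end{equation}
This resembles the anomalous $\gamma3\pi$ vertex of pion physics \cite{altz}, without the $\pi^0\gamma\gamma$ coupling.

The diagrams in which photon $a$ comes from $\tilde F$ sum to $2\kappa g_5^Z\tilde f_a^{\mu\nu}p_{3\mu}t_{b\nu}$. Here $f_a^{\mu\nu}=p_a^\mu\epsilon_a^\nu-p_a^\nu\epsilon_a^\mu$ and
\begin{equation}
t_b^\nu=\epsilon_b^\nu+\frac{p_1\cdot\epsilon_b}{p_1\cdot p_b}\,p_2^\nu
+\frac{p_2\cdot\epsilon_b}{p_2\cdot p_b}\,p_1^\nu
=\frac{\langle1|\gamma^\nu(p_a+p_3)|2\rangle}{\sqrt2\,\ab{1b}\ab{2b}}\;.
\end{equation}
We have dropped terms proportional to $p_a+p_3$, which do not contribute, and the last form holds for positive helicity. The vector $2\sqrt2f_a^{\mu\nu}p_{3\mu}$ equals $[a3]\langle3|\gamma^\nu|a]$ for positive helicity and $\ab{3a}\langle a|\gamma^\nu|3]$ for negative helicity. Moreover $\tilde f=\pm if$, with opposite signs for the two helicities. We apply the Fierz identity and add the diagrams with $a\leftrightarrow b$. Up to constant phases, the result is
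\begin{align}
{\cal A}_{++}&=\kappa g_5^Z\,\frac{\ab{13}\ab{23}\,\hat s^2X}{\ab{1a}\ab{2a}\ab{1b}\ab{2b}}\;,\qquad
\hat s^2X=\langle1|a|3]\langle2|a|3]+\langle1|b|3]\langle2|b|3]\;,
\label{app}\\
{\cal A}_{-+}&=\kappa g_5^Z\,\frac{s_{1a}s_{2a}s_{3a}-s_{1b}s_{2b}s_{3b}}{[1a][2a]\ab{1b}\ab{2b}}\;.
\end{align}
The other two amplitudes follow by parity. The $J_z=0$ anomalous cross section is therefore
\begin{equation}
(g_5^Z)^2\,\sigma_A\,\hat s^2\;\E\!\left[\frac{u|X|^2}{\tau_1\tau_2}\right],\qquad
\sigma_A=\frac{\kappa^2}{512\pi^3}=1.972\times10^5\ {\rm fb}.
\label{sigA}
\end{equation}
From here on $s$ and $\hat s$ are in TeV$^2$. We use $\alpha=1/137$, $M_W=80.4$ GeV, $g=2M_W/v$ and $c_W^2=0.777$.

To evaluate $X$, let $(\theta,\psi)$ be the polar angles of $n$ about the $Z$ direction, with $\psi$ measured from the plane of the three bosons. Take the spinors $\sqrt{2E_i}\,(\cos\frac{\alpha_i}2,\sin\frac{\alpha_i}2)$ with $\alpha_i=(\theta_{13},-\theta_{23},0)$. The opening angles obey $\sin^2(\theta_{ij}/2)=y_k/[(1-y_i)(1-y_j)]$. Substitution gives, up to a phase,
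\begin{equation}
2X=y\sqrt u\,(1+\cos^2\theta)+(y_2-y_1)\sqrt y\,\sin\theta\cos\theta\,e^{i\psi}
-\sqrt u\,\sin^2\theta\,e^{2i\psi}\;.
\label{X}
\end{equation}
We shall use four facts:
\begin{align}
\E_n|X|^2&=\frac{\omega^2}{30}\left[y+\eta\,(4-4y+14y^2)\right],\label{f1}\\
|X|^2&\le\frac{\omega^2}{4}\left[\frac y2+\eta\,(1+5y^2)\right],\label{f2}\\
\E_n|X|&\ge\frac{\sqrt u}{3}\;,\label{f3}\\
\E_n[\tau_1\tau_2]&=\frac{u^2+uy+y^2}{30}\;.\label{f4}
\end{align}
Equation (\ref{f1}) is a direct average, using $(y_1-y_2)^2=\omega^2-4u$. For Eq.~(\ref{f2}), the triangle inequality bounds $2|X|$ by a quadratic form in $(|\cos\theta|,|\sin\theta|)$. Its diagonal entries are $2y\sqrt u$ and $(1+y)\sqrt u$, its off-diagonal entries are $|y_1-y_2|\sqrt y/2$, and its square is at most the sum of the squared entries. For Eq.~(\ref{f3}), the $\psi$ average of $|X|$ is at least the modulus of the coefficient of $e^{2i\psi}$. Equation (\ref{f4}) follows from $\tau_i=(1-y_i)^2\sin^2\theta_i/4$, where $\theta_i$ is the angle to the beam, and $\E_n[\sin^2\theta_1\sin^2\theta_2]=(6+2\cos^2\theta_{12})/15$.

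The SM amplitudes that survive at high energy have either no longitudinal boson or two. They are five-point amplitudes of a massless gauge theory, and hence of the Parke--Taylor form or its conjugate \cite{pt}. Summing over the orderings of a photon $k$ gives the factor $\sqrt2e\ab{12}/(\ab{1k}\ab{k2})$; see Ref.~\cite{my} for such amplitudes in the electroweak theory. Thus
\begin{equation}
{\cal M}=\frac{2\sqrt2\,e^2g_X\,\ab{12}\;{\cal N}}{\ab{1a}\ab{a2}\ab{1b}\ab{b2}\ab{23}\ab{31}}\;.
\label{sm}
\end{equation}
For five transverse vectors, of which $i$ and $j$ have negative helicity, ${\cal N}=\ab{ij}^4$ and $g_X=gc_W$. If $j$ and $k$ are longitudinal and only $i$ has negative helicity, then ${\cal N}=\ab{ij}^2\ab{ik}^2$. In that case $g_X=g(c_W^2-\frac12)/c_W$ for $W_LW_LZ_T$ and $g_X=g/2$ for $W_TW_LZ_L$. Adding the squares, the SM cross section is
\begin{equation}
\frac{\sigma_S}{\hat s}\;\E\!\left[\frac{y\,R}{u\,\tau_1\tau_2}\right],\qquad
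\sigma_S=\frac{8e^4g^2c_W^2}{512\pi^3}=0.548\ {\rm fb},
\label{sigS}
\end{equation}
where $R=1+\Phi(y_i)$ for $J_z=0$, $R=\Phi(a_i)+\Phi(b_i)$ for $|J_z|=2$, and
\begin{equation}
\Phi(z_i)=z_1^4+z_2^4+z_3^4+\rho_Z\,z_1^2z_2^2+\rho_W\,z_3^2(z_1^2+z_2^2)\;.
\end{equation}
The coefficients $\rho_Z=(1-1/2c_W^2)^2=0.127$ and $\rho_W=1/4c_W^2=0.322$ belong to the states with two longitudinal bosons. For photon helicities $++$, the term 1 in $R$ is the final state $---$. The final state $+++$ is then absent, and both are absent for $|J_z|=2$.

One bound covers all photon helicities. Whenever $\rho_Z,\rho_W\le2$,
\begin{equation}
R\le1+q_y^2\;,\qquad\text{where}\quad q_z=z_1^2+z_2^2+z_3^2\;.
\label{R}
\end{equation}
Indeed $\Phi(z_i)\le q_z^2$, which settles $J_z=0$. For $|J_z|=2$ we have $q_a+q_b\le\sum_i(1-y_i)^2=1+q_y$. Since $q_a,q_b\le1$, it follows that $q_a^2+q_b^2\le1+q_y^2$.

The normalization of the anomalous amplitudes can be checked against the numerical calculation of Ref.~\cite{emm}, which keeps all masses. With $k_i$ the complex transverse momenta,
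\begin{equation}
\frac{|X|^2}{\tau_1\tau_2}=\frac{a_3^2}{b_1b_2}+\frac{b_3^2}{a_1a_2}+2\,{\rm Re}\frac{k_3^2}{k_1k_2}\;,\qquad
\frac{|{\cal A}_{-+}|^2}{(\kappa g_5^Z\hat s)^2}=\frac{a_1a_2a_3^2}{b_1b_2}+\frac{b_1b_2b_3^2}{a_1a_2}-2\tau_3\;.
\end{equation}
The spinor components of the final momenta form two rows of a uniformly distributed $U(3)$ matrix, whose squared moduli are $(a_i)$, $(b_i)$ and $(y_i)$. The three triples therefore enter the measure symmetrically. Averaging at fixed $b_i$, with $\bar b=1-b_3$, gives
\begin{equation}
ua_3^2\to\frac{b_3\bar b^2}{20}+\frac{b_1b_2}{30}(1+4\bar b+\bar b^2)\;,\qquad
a_1a_2a_3^2\to\frac{b_3\bar b^2}{20}+\frac{b_1b_2}{30}(1-6\bar b+6\bar b^2)\;.
\end{equation}
Also $\E[u\,{\rm Re}(k_3^2/k_1k_2)]=1/6$ and $\E[\tau_3]=1/12$. The $10^\circ$ cut of Ref.~\cite{emm} stops the pole in $b_1$ at $(1-y_1)\epsilon$, with $\epsilon=\sin^25^\circ$, and the residue has density proportional to $(1-y_1)y_1^3$. For small $\epsilon$, the cross sections in units of $(g_5^Z)^2\sigma_A\hat s^2$ are then
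\begin{equation}
\Lambda+\frac{11}{18}\quad(J_z=0)\;,\qquad \Lambda-\frac16\quad(|J_z|=2)\;,\qquad
\Lambda=\frac1{15}\left(\ln\frac1\epsilon+\frac9{20}\right)=0.355\;.
\end{equation}
The full unpolarized spectrum has $\overline{\hat s^2}=0.0816\,s^2$. At 2 TeV we obtain $1.49\times10^5$ fb for the coefficient of $(g_5^Z)^2$, against $1.42\times10^5$ fb in Ref.~\cite{emm}. At 1 TeV the numbers are $9.3\times10^3$ fb and $7.27\times10^3$ fb. We therefore use the high-energy amplitudes only for $\sqrt s\ge2$ TeV.

We now turn to the sensitivity. By Eqs.~(\ref{sigA}) and (\ref{sigS}), the ratio of signal to background is proportional to $\hat s^3u^2|X|^2/(yR)$. It is largest for a central $Z$ recoiling against a $W$ pair of small invariant mass, a region that contributes little to the total SM rate. We approximate it by the polynomial weight
\begin{equation}
{\cal W}=\hat s^3\,u^2\omega^8\,\tau_1\tau_2\;\sin^2\vartheta_1\sin^2\vartheta_2\sin^2\vartheta_3\;,
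\qquad \frac1{25}<y<\frac23\;,
\label{W}
\end{equation}
where $\vartheta_i$ is the decay angle of boson $i$ in its helicity frame. We also require all three bosons to be more than $10^\circ$ from the beams. Let $T$ be the sum of ${\cal W}$ over the events, and let $\Delta T$ be the anomalous shift of its mean. The significance
\begin{equation}
{\cal S}=\frac{\Delta T}{\sqrt{{\rm Var}_{\rm SM}\,T}}
\end{equation}
reduces to that of Ref.~\cite{emm} for ${\cal W}=1$. The weight is even under $C$, so $\Delta T$ has no term linear in $g_5^Z$.

We accept $Z$ decays to hadrons, $e^+e^-$ and $\mu^+\mu^-$. One $W$ must decay to hadrons, and the other to hadrons, $e\nu$ or $\mu\nu$. The branching ratio is
\begin{equation}
B=(0.674^2+2\times0.674\times0.213)\times0.766=0.568\;.
\end{equation}
No charge or flavor tag is needed. At leading power a neutrino is collinear with its lepton, so the missing transverse momentum determines ${\cal W}$.

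The distribution of $\cos\vartheta$ is $\frac34\sin^2\vartheta$ for a longitudinal boson. For a transverse boson its even part is $\frac38(1+\cos^2\vartheta)$. The mean of $\sin^2\vartheta$ in the signal is thus $4/5$. The mean of $\sin^4\vartheta$ is $16/35$ for a transverse boson and $3/2$ times as large for a longitudinal one. In the variance this multiplies $\rho_Z$ and $\rho_W$ by $9/4$, so Eq.~(\ref{R}) still applies. Discarding the positive $|J_z|=2$ signal, we have
\begin{equation}
\Delta T\ge(g_5^Z)^2{\cal L}B\left(\tfrac45\right)^3f\,\overline{\hat s^5}\,\sigma_A\,\varepsilon N\;,\qquad
{\rm Var}_{\rm SM}\,T\le{\cal V}\equiv{\cal L}B\left(\tfrac{16}{35}\right)^3\overline{\hat s^5}\,\sigma_S\,V\;.
\label{moments}
\end{equation}
Here $N=\E[u^3\omega^8|X|^2]$, $V$ is any upper bound on $\E[u^3\omega^{16}y\,\tau_1\tau_2(1+q_y^2)]$, and $\varepsilon$ is the fraction of $N$ that passes the angular cut. The averages include the cut on $y$.

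These quantities follow from $\int_0^1\eta^kdt=(k!)^2/(2k+1)!$ and
\begin{equation}
\int_{y_0}^1y^k\omega^l\,dy=\frac{k!\,l!}{(k+l+1)!}\,(1-y_0)^{l+1}\sum_{j=0}^k\binom{l+j}{j}y_0^j\;,
\end{equation}
with $y_0=1/25$. Extending the integrals from $y=2/3$ to $y=1$ changes none of the digits quoted below. Equation (\ref{f1}) gives
\begin{equation}
N=\frac1{9450}\int\omega^{17}\left(4+\frac y2+14y^2\right)dy=1.182\times10^{-5}\;.
\end{equation}
For the variance, write $q_y=y^2+\omega^2(1-2\eta)$. With weight $\eta^k$ in $t$, the root mean square $r_k$ of $1-2\eta$ decreases with $k$, and $r_0^2=7/15$, $r_3^2=31/99$. The root mean square of $q_y$ is at most $y^2+r_k\omega^2$, which is convex and so is largest at an end of the $y$ range. Hence $1+q_y^2$ may be replaced by $1.27$ when $k\ge3$, and by $1.40$ for every $k\ge0$. With Eq.~(\ref{f4}) we may take
\begin{equation}
V=\frac{1.27}{15}\int\omega^{23}\,y\left(\frac{\omega^4}{2772}+\frac{\omega^2y}{630}+\frac{y^2}{140}\right)dy
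=4.62\times10^{-8}\;.
\end{equation}

It remains to bound $\varepsilon$. For $x>1/2$ the rapidity $Y$ of the photon pair obeys $\cosh2Y\le1.131$. At fixed $y$ and $t$, the cuts on the three bosons remove a fraction at most $6\tan^25^\circ\cosh2Y<0.052$ of the directions $n$. By Eq.~(\ref{f2}), the part of $N$ that is lost is at most
\begin{equation}
\frac{0.052}{1260}\int\omega^{17}\left(1+\frac94y+5y^2\right)dy<0.117\,N\;,
\end{equation}
so $\varepsilon\ge0.883$.

Inserting these values in Eq.~(\ref{moments}) gives our main result,
\begin{equation}
{\cal S}\ge(g_5^Z)^2\sqrt{{\cal L}\,{\cal I}}\;,\qquad
{\cal I}=\left(\tfrac75\right)^3B\,\frac{\sigma_A^2}{\sigma_S}\,\frac{(0.883N)^2}{V}\,f^2\,\overline{\hat s^5}
=2.6\times10^8\,f^2\,\overline{\hat s^5}\ {\rm fb}.
\label{main}
\end{equation}
At 2 TeV with unpolarized beams ${\cal I}=6.1\times10^8$ fb. The corresponding quantity for the total rate is $(1.42\times10^5)^2/548=3.7\times10^7$ fb \cite{emm}, which is sixteen times smaller although it includes no branching ratio. Polarized beams raise ${\cal I}$ by a further factor of $5.7$. Table~\ref{tab} lists the $3\sigma$ reach $(9/{\cal LI})^{1/4}$.

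When few events carry most of the weight, $T$ is not Gaussian. This can be allowed for with Bernstein's inequality for a Poisson sum \cite{blm}. If $0\le{\cal W}\le{\cal W}_m$, the probability that $T$ exceeds its SM mean by
\begin{equation}
\sqrt{2\lambda{\cal V}}+\lambda{\cal W}_m/3
\label{bern}
\end{equation}
is at most $e^{-\lambda}$. The one-sided $3\sigma$ probability corresponds to $\lambda=6.61$. From $\eta\le1/4$ and $\tau_1\tau_2\le(u+y)^2/16$ we get
\begin{equation}
{\cal W}\le\hat s^3\,\frac{\omega^{12}(1+y)^4}{4096}\le1.75\times10^{-4}\,\hat s_{\max}^3\equiv{\cal W}_m\;.
\end{equation}
The entries in parentheses in Table~\ref{tab} are the couplings at which our lower bound on $\Delta T$ reaches the threshold (\ref{bern}). At 10 fb$^{-1}$ the inequality is too weak to be useful. That row compares the two methods under the criterion of Ref.~\cite{emm}, and is not a Gaussian confidence level.

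To compare with $e^+e^-\to W^+W^-$, we bound what an optimal-observable analysis of that reaction can achieve. Write its differential cross section as $S_0+g_5^ZS_1+(g_5^Z)^2S_2$. The Cauchy--Schwarz inequality gives $S_1^2\le4S_0S_2$. The Fisher information ${\cal L}\int S_1^2/S_0$ is thus at most $4{\cal L}B_{WW}\sigma_2$, where $B_{WW}$ is the branching ratio used and $\sigma_2$ is the coefficient of $(g_5^Z)^2$ in the production cross section. The Cram\'er--Rao bound at the SM point is then
\begin{equation}
\delta g_5^Z\ge\left(4{\cal L}B_{WW}\sigma_2\right)^{-1/2}.
\label{cr}
\end{equation}

By Eqs.~(17)--(19) and Table 1 of Ref.~\cite{dnn}, $g_5^Z$ enters only the four amplitudes with one longitudinal $W$. Each has modulus
\begin{equation}
\frac{\sqrt2\,g^2}{4}\,\frac{\beta^2\sqrt s}{2M_W}\,\frac{c_h\,s}{s-M_Z^2}\,\left|g_5^Z\,d^1_{\pm1,\pm1}\right| ,
\end{equation}
where $\beta$ is the $W$ velocity, and $c_L=2-4s_W^2$, $c_R=4s_W^2$ for the two electron helicities. For fully polarized beams this gives
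\begin{equation}
\sigma_2^h=\frac{g^4c_h^2}{384\pi M_W^2}\,\frac{\beta^5s^2}{(s-M_Z^2)^2}\;.
\end{equation}
The last factor is below one. With the inputs of Ref.~\cite{dnn}, $\alpha=1/128$ and $s_W^2=0.2223$, we find $\sigma_2^L<1.21\times10^4$ fb and $\sigma_2^R<7.7\times10^3$ fb at every energy.

That analysis has $B_{WW}=8/27$ and beam polarizations of up to 80\% and 60\%, so $\sigma_2<8.9\times10^3$ fb. With 3 ab$^{-1}$, its $3\sigma$ error cannot be less than $5.3\times10^{-4}$. Our polarized result at 3 TeV is below this value. With all decays and fully polarized beams the limit is $2.5\times10^{-4}$, and both of our 5 TeV results are below it. These statements also hold for the entries in parentheses. They compare equal integrated luminosities; a $\gamma\gamma$ luminosity three times smaller would weaken the reach from Eq.~(\ref{main}) by a factor of $1.3$.

An excess in $T$ would not identify the operator or fix the sign of $g_5^Z$. For that purpose we use the interference of ${\cal A}_{++}$ with ${\cal M}_{---}$, the SM amplitude for the same photons and three bosons of negative helicity. Take the events with one leptonic $W$, whose branching ratio is $B'=0.220$, and suppose for now that the neutrino is fully reconstructed. Call this $W$ boson 1, whatever its charge $Q$. Let $(\vartheta_i,\varphi_i)$ be the helicity-frame angles of its charged lepton and of either decay product of bosons 2 and 3. With the same cuts as before, define
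\begin{equation}
{\cal O}=\hat s^{3/2}\sqrt{\frac uy}\;\omega^6\tau_1\tau_2\,
\sin\vartheta_1\,\frac{\sin2\vartheta_2}{2}\,\frac{\sin2\vartheta_3}{2}\,
\cos(\varphi_1+\varphi_2+\varphi_3+\chi)\;.
\label{O}
\end{equation}
The phase $\chi$ is fixed by $Qe^{i\chi}{\cal A}_{++}^*{\cal M}_{---}>0$ for $g_5^Z>0$, with both amplitudes taken in the helicity basis that defines the azimuths.

In terms of the spin-one matrices $J$, a decay into the direction $\hat d$ has distribution $\frac3{8\pi}[(J\cdot\hat d)^2+\zeta\,J\cdot\hat d]$, with $\zeta=Q$ for the charged lepton. Averaging over decays turns $\sin\vartheta\,e^{i\varphi}$ into $\zeta J_+/2$ and $\sin\vartheta\cos\vartheta\,e^{i\varphi}$ into $\{J_z,J_+\}/10$. The angular part of ${\cal O}$ therefore measures
\begin{equation}
\frac{Q\,e^{i\chi}}{400}\;J_+\otimes\{J_z,J_+\}\otimes\{J_z,J_+\}+{\rm h.c.}
\label{spin}
\end{equation}
This operator connects the state $000$ only to $---$ and $+++$, with matrix elements of modulus $1/(100\sqrt2)$. Three properties follow.

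(i) Under $1\leftrightarrow2$, ${\cal A}_{++}$ is even and ${\cal M}_{---}$ is odd. Hence $\chi$ does not depend on $Q$, and the operator (\ref{spin}) is odd in $Q$. Every $C$-even part of the production density matrix then cancels in the sum over charges. This removes from the mean of ${\cal O}$ the tree-level SM, the $(g_5^Z)^2$ term, and any signal due to $C$-conserving couplings alone.

(ii) Parity combined with naive time reversal leaves the momenta fixed and reverses all spins. At tree level the interference changes sign under this operation, because ${\cal L}_{11}$ is $P$-odd and $T$-even. The operator (\ref{spin}) contains five spin matrices and also changes sign. The photon helicities $++$ and $--$ therefore give the same mean, and do not cancel for unpolarized beams.

(iii) Photons with $|J_z|=2$ give no mean, since they produce neither $---$ nor $+++$. The azimuth-dependent part of ${\cal O}^2$ connects only $---$ with $+++$, so it has zero SM mean for all photon helicities.

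For transverse bosons the means of $\sin^2\vartheta$ and $\sin^2\vartheta\cos^2\vartheta$ are $3/5$ and $1/7$. For longitudinal bosons they are $4/5$ and $4/35$, which multiplies $\rho_Z$ and $\rho_W$ by at most $16/15$. The decays thus supply a factor $1/(50\sqrt2)$ to the mean of ${\cal O}$ and a factor $\frac12\cdot\frac35\cdot\frac1{49}$ to its variance. By Eqs.~(\ref{f3}), (\ref{f4}) and (\ref{R}), the production factors satisfy
\begin{align}
\E[\sqrt u\,\omega^6|X|]&\ge N'=\frac19\int\omega^9dy=7.39\times10^{-3}\;,\\
\E[\omega^{12}\tau_1\tau_2R]&\le V'=\frac{1.40}{15}\int\omega^{13}\left(\frac{\omega^4}{30}+\frac{\omega^2y}{6}+y^2\right)dy=1.86\times10^{-4}\;.
\end{align}
From $\sqrt u\,|X|\le u/4+|X|^2$ and Eq.~(\ref{f2}), the angular cut removes at most
\begin{equation}
\frac{0.052}{12}\int\omega^9(2+3y+5y^2)\,dy<0.098\,N'\;.
\end{equation}
The sum of ${\cal O}$ over events therefore measures the coupling, including its sign, with an error at the SM point of
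\begin{equation}
\delta g_5^Z\le({\cal L}\,{\cal I}')^{-1/2}\;,\qquad
{\cal I}'=\frac{49}{1500}\,B'\sigma_A\,\frac{(0.902N')^2}{V'}\,f^2\,\overline{\hat s^2}
=338\,f^2\,\overline{\hat s^2}\ {\rm fb},
\label{lin}
\end{equation}
where $f$ is now the $J_z=0$ fraction of $\overline{\hat s^2}$. For unpolarized photons of fixed energy, ${\cal I}'$ exceeds the largest possible value for $W$ pairs, $4\sigma_2^L$, when $\sqrt{\hat s}>4.9$ TeV. At $\sqrt{\hat s}=10$ TeV with 500 fb$^{-1}$ it gives $\delta g_5^Z\le4.9\times10^{-5}$.

For a broad photon spectrum the neutrino leaves a twofold ambiguity in $\varphi_1$ \cite{azim}, which Eq.~(\ref{lin}) does not include. It can be avoided because ${\cal O}$ does not use the charge. In a charm-tagged decay $W\to cs$, the other jet has the same distribution as the charged lepton. Equation (\ref{lin}) then applies to events with no neutrino, with $B'$ replaced by the tagged branching ratio.

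Equations (\ref{main}) and (\ref{lin}) are conservative bounds for the tree-level amplitudes at leading power. We have not computed the mass corrections to the weighted averages, which are of relative order $M_W^2/s_{ij}$ and $M_W^2/p_T^2$. At 2 TeV the weight selects $\sqrt{\hat s}\simeq1.5$ TeV, where the cut on $y$ keeps the $W$ pair mass above about 300 GeV. Adverse corrections of 30\% to both the signal and the variance would weaken the reach from Eq.~(\ref{main}) by a factor of $1.3$. As in Ref.~\cite{emm}, we take the coupling to be independent of energy and omit detector effects, reducible backgrounds and radiative corrections. Electroweak logarithms are large at these energies and will have to be included in an experimental analysis.

\section{Conclusions}

At high energy the operator (\ref{op}) produces three longitudinal bosons, mostly from photons of equal helicity, in a region of phase space where the SM rate is small. The weight (\ref{W}) exploits this. At 2 TeV and 10 fb$^{-1}$ it lowers the reach of Ref.~\cite{emm}, under the same criterion, from $1.2\times10^{-2}$ to $6.2\times10^{-3}$, or to $4.0\times10^{-3}$ with polarized beams. Our approximation does not extend to 0.5 and 1 TeV, and we claim no improvement there.

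With polarized beams and 3 ab$^{-1}$ the reach is $3.5\times10^{-4}$ at 3 TeV and $1\times10^{-4}$ at 5 TeV. The latter is beyond the Cram\'er--Rao limit of $e^+e^-\to W^+W^-$ with the same luminosity at any energy, and it is the size expected in models with a custodial symmetry. If a signal appears, the correlation (\ref{O}) can establish that it violates $C$ and determine its sign without polarized photons.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Energy (TeV) & ${\cal L}$ (fb$^{-1}$) & Total rate \cite{emm} & Weighted, unpolarized & Weighted, polarized\\
\hline
$\sqrt s=2$ & 10 & 125 & 62 & 40\\
$\sqrt s=2$ & 1000 & 40 & 20 (27) & 13 (17)\\
$\sqrt s=3$ & 3000 & -- & 5.4 (7.4) & 3.5 (4.5)\\
$\sqrt s=5$ & 3000 & -- & 1.5 (2.3) & 0.97 (1.4)\\
$\sqrt{\hat s}=10$ & 500 & -- & 0.13 (0.21) & --\\
\hline
\end{tabular}
\end{center}
\caption{Values of $|g_5^Z|$, in units of $10^{-4}$, that give ${\cal S}\ge3$. The total-rate column is computed from the cross sections of Ref.~\cite{emm}, and the weighted columns from Eqs.~(\ref{mf}) and (\ref{main}). Entries in parentheses use the threshold (\ref{bern}), which makes no Gaussian assumption. The last row is for photons of fixed energy.}
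\label{tab}
\end{table}

\end{document}
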